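\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{iresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\Pb}{\overline{P}}

\begin{document}
\title{Regular local algebras over a Pr\"ufer domain:\\
a short proof of the weak dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $O$ be a localization at a prime of a finitely generated, flat algebra over a Pr\"ufer domain. Knaf proved that $O$ is regular in the sense of Bertin exactly when its weak dimension is finite, and he computed this dimension from the fibre ring. We derive his theorem directly from the theorems of Auslander--Buchsbaum and Serre on noetherian local rings. The main point is that $O$ has a noetherian factor ring $O_0$ such that flat resolutions of the maximal ideal of $O$ reduce to flat resolutions of the maximal ideal of $O_0$. Knaf's results on the fibre ring and on maximal regular sequences in $O$ are recovered as consequences.
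\end{abstract}

\section*{Introduction}

Following Bertin \cite{Ber}, a local ring $O$, noetherian or not, is said to be regular if all its finitely generated ideals have finite projective dimension. The definition does not ask for a common bound on these dimensions. Indeed, even for a coherent regular local ring the weak dimension $\wdim O$, the supremum of the flat dimensions of all $O$-modules, may be infinite. The main theorem of Knaf's article \cite{Kn} excludes this for the local rings of flat schemes of finite type over a Pr\"ufer domain:

\begin{iresult}[{\cite[Thm.~1]{Kn}}]\label{main}
Let $A$ be a finitely generated, flat algebra over a Pr\"ufer domain $R$. Let $q\in\Spec A$, $p:=q\cap R$ and $kp:=\Frac(R/p)$. Then $A_q$ is regular if and only if $\wdim A_q<\infty$, and in that case
\[
\wdim A_q=
\begin{cases}
\dim(A_q\otimes_R kp)&\text{if }p=0,\\
\dim(A_q\otimes_R kp)+1&\text{if }p\neq0.
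\end{cases}
\]
\end{iresult}

In \cite{Kn} the upper bound comes from the theory of polynomial grade. Equality is then obtained by an induction on the weak dimension, in the course of which the base ring may change. The induction rests on the fact that coherent regular local rings are domains, on a theorem about the factor rings of such rings, and on Nagata's theorem on the dimension of fibres over a valuation domain.

The proof given here needs none of these tools. For $p\neq0$ put $O:=A_q$, $N:=pR_p$ and $\Ob:=O/NO$. There are three steps.
\begin{itemize}
\item Ideals of $O$ are flat over $R_p$, so their resolutions stay exact modulo $N$. For regular $O$ the Auslander--Buchsbaum formula therefore gives $\wdim O\leq\depth\Ob+1$.
\item Modulo $\bigcap_jN^j$, a resolution of the maximal ideal of $O$ becomes a resolution of the maximal ideal of a noetherian ring. If $\wdim O<\infty$, this ring is regular by Serre's theorem, whence $\depth\Ob=\dim\Ob$.
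\item A truncated Koszul complex resolves an $O$-module of flat dimension exactly $\depth\Ob+1$.
\end{itemize}
The second step is the one that replaces the induction. Only textbook results are quoted in the proof of Theorem~\ref{main}; even the coherence of $O$ is proved below.

Several ingredients have earlier sources. The finiteness statement in Lemma~\ref{finite} goes back to Nagata \cite{Nag} and Raynaud--Gruson \cite{RG}, and we use the known graded argument for it, see \cite[Tag 053E]{St}. Comparing a resolution with its reduction to the fibre is a standard device, used over valuation rings by Gabber and Ramero \cite{GR}. The third step adapts the familiar depth sensitivity of the Koszul complex. The equation $N=N^2$ for non-principal $N$ is basic to almost ring theory, and Knaf applies it to cotangent spaces once Theorem~\ref{main} is available. Among later articles, \cite[\S4.2]{MB} and \cite{GL} obtain regularity of $O$ from that of the fibres, whereas the difficulty in Theorem~\ref{main} lies in the opposite direction. Lyu's recent study \cite{Lyu} of the rings considered here quotes Theorem~\ref{main} from \cite{Kn}.

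\medskip\noindent
\textbf{Guide for the reader}

Section~\ref{s:wdim} contains the entire proof of Theorem~\ref{main}. The two remaining sections are supplements, in which Theorems 3 and 4 of \cite{Kn} are deduced. Theorem 2 of \cite{Kn}, which concerns arbitrary coherent local rings, is neither used nor reproved.

\medskip\noindent
\textbf{Conventions:} Rings are commutative with unity, and $(O,M)$ denotes a local ring with maximal ideal $M$. An algebra is \textbf{essentially finitely generated} if it is a localization of a finitely generated algebra. Projective and flat dimension are written $\pdim$ and $\fdim$.

\section{Weak dimension}\label{s:wdim}

Subsection~\ref{ss:facts} lists the facts that we quote. In Subsection~\ref{ss:formula} Theorem~\ref{main} is reduced to three propositions. These are proved in Subsection~\ref{ss:bounds} with the help of a lemma whose proof occupies Subsection~\ref{ss:modules}.

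\subsection{Resolutions and noetherian regularity}\label{ss:facts}

A free resolution $F_\bullet$ of a module $V$ over a local ring $(O,M)$ is called \textbf{minimal} if all $F_i$ have finite rank and all differentials have entries in $M$. The following holds over every local ring.
\begin{itemize}
\item[(A)] If $V$ has a minimal free resolution $F_\bullet$, then its length, finite or not, equals both $\pdim V$ and $\fdim V$. Indeed $\Tor_i^O(V,O/M)=F_i/MF_i$.
\item[(B)] $\wdim O$ is the supremum of $\fdim(O/I)$ over the finitely generated ideals $I$. This is the ideal criterion for flatness \cite[Thm.~7.8]{Mat} combined with dimension shifting.
\item[(C)] The Koszul complex of a regular sequence $(x_1,\ldots,x_r)$ in $M$ is a minimal free resolution of $O/(x_1,\ldots,x_r)$ of length $r$ \cite[Thm.~16.5]{Mat}.
\end{itemize}
For a \emph{noetherian} local ring $C$ we use two classical theorems \cite[\S\S17, 19]{Mat}.
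\begin{itemize}
\item[(D)] (Auslander--Buchsbaum) A finitely generated $C$-module $V\neq0$ of finite projective dimension satisfies $\pdim V=\depth C-\depth V$.
\item[(E)] (Serre) $C$ is regular in the classical sense if and only if its maximal ideal has finite projective (equivalently, flat) dimension. In that case $C$ is Cohen--Macaulay, and its global and weak dimension equal $\dim C$.
\end{itemize}
Finally, over a valuation domain torsion-free modules are flat, and finitely generated torsion-free modules are free.

\subsection{The dimension formula}\label{ss:formula}

Fix a valuation domain $(S,N)$ that is not a field. Let $\bE(S)$ be the class of flat, essentially finitely generated, local $S$-algebras $(O,M)$ with $M\cap S=N$. For $O\in\bE(S)$ put
\[
\Ob:=O/NO,\qquad N_\infty:=\bigcap_{j\geq1}N^j,\qquad O_0:=O/N_\infty O.
\]
The fibre ring $\Ob$ is essentially finitely generated over a field, hence noetherian. The three steps of the proof are as follows.

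\begin{proposition}\label{upper}
A ring $O\in\bE(S)$ of finite weak dimension is regular. A regular ring $O\in\bE(S)$ satisfies $\wdim O\leq\depth\Ob+1$.
\end{proposition}

\begin{proposition}\label{fibre}
If $O\in\bE(S)$ has finite weak dimension, then $O_0$ is a noetherian regular local ring and $\Ob$ is Cohen--Macaulay.
\end{proposition}

\begin{proposition}\label{lower}
Every $O\in\bE(S)$ satisfies $\wdim O\geq\depth\Ob+1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
If $p=0$, then $A_q=A_q\otimes_Rkp$ is noetherian and (E) applies. Otherwise take $S:=R_p$ and $O:=A_q$, so that $O\in\bE(S)$ and $\Ob=A_q\otimes_Rkp$. Proposition~\ref{upper} gives the asserted equivalence. If $O$ is regular, then $\wdim O=\depth\Ob+1$ by Propositions~\ref{upper} and~\ref{lower}, and $\depth\Ob=\dim\Ob$ by Proposition~\ref{fibre}.
\end{proof}

\subsection{Bounds for the weak dimension and the fibre ring}\label{ss:bounds}

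From now on \textbf{torsion-free} means torsion-free over $S$. Since $O$ is flat over $S$, all submodules of free $O$-modules are torsion-free. This applies in particular to ideals.

\begin{lemma}\label{reduction}
Let $O\in\bE(S)$, let $V$ be a torsion-free $O$-module, and let $J\subseteq N$ be an ideal of $S$.
\begin{enumerate}
\item If $F_\bullet$ is a flat resolution of $V$ over $O$, then $F_\bullet/JF_\bullet$ is a flat resolution of $V/JV$ over $O/JO$.
\item If $V$ is finitely generated, then it has a minimal free resolution, and
\[
\fdim_OV=\pdim_OV=\pdim_{O/JO}(V/JV).
\]
\end{enumerate}
\end{lemma}

We apply the lemma three times: to a finitely generated ideal, to the maximal ideal, and to $O$ itself as a module over a localized polynomial ring.

\begin{proof}[Proof of Proposition \ref{upper}]
For a finitely generated ideal $I\neq0$ of $O$ the lemma gives
\[
\fdim_OI=\pdim_OI=\pdim_{\Ob}(I/NI).
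\]
The first equation shows that $O$ is regular if $\wdim O<\infty$. If $O$ is regular, the common value is finite, hence at most $\depth\Ob$ by (D). Thus $\fdim_O(O/I)\leq\depth\Ob+1$, and (B) yields the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
We first check that
\begin{equation}\label{core}
N_\infty N=N_\infty\quad\text{and}\quad S/N_\infty\text{ is noetherian.}
\end{equation}
If $N$ is not principal, then for each $a\in N$ there is some $b\in N\setminus aS$, and $a\in bN$. Hence $N=N^2=N_\infty$, and $S/N_\infty$ is a field. If $N=\pi S$, then $a\in N_\infty$ implies $a/\pi\in N_\infty$. Moreover the elements of $S\setminus N_\infty$ are exactly the $u\pi^j$ with $u$ a unit and $j\geq0$, so $S/N_\infty$ is a discrete valuation ring. This proves (\ref{core}).

Consequently $O_0$ is noetherian, and $N_\infty O=N_\infty NO\subseteq N_\infty M\subseteq N_\infty O$. Therefore
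\begin{equation}\label{key}
M/N_\infty M=M/N_\infty O\quad\text{is the maximal ideal of }O_0.
\end{equation}
By assumption $M$ has a flat resolution of finite length over $O$. By Lemma~\ref{reduction}(1) and (\ref{key}), the maximal ideal of $O_0$ has one over $O_0$. So $O_0$ is regular by (E).

If $N$ is not principal, then $\Ob=O_0$. If $N=\pi S$, then $\Ob=O_0/\pi O_0$, where $\pi$ is a non-zero-divisor because $O_0$ is flat over $S/N_\infty$. In both cases $\Ob$ is Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $d:=\depth\Ob$. Write $O$ as a factor ring of $P:=S[X_1,\ldots,X_n]_Q$, where $Q$ is a prime lying over $N$. Then $P\in\bE(S)$. The ring $\Pb=P/NP$ is a localized polynomial ring over a field, hence regular.

\smallskip
\textbf{Claim:} The maximal ideal of $P$ contains a regular sequence $(t,f_1,\ldots,f_m)$ such that $f_1,\ldots,f_m$ generate the maximal ideal of $\Pb$.

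\smallskip
For $n=0$ take any $t\in N\setminus0$. For $n>0$ let $(P',M')$ be the localization of $S[X_1,\ldots,X_{n-1}]$ at the prime below $Q$, and suppose that such a sequence $\mathbf{x}$ has been found in $P'$. It remains regular in the localization $P$ of $P'[X_n]$. A prime of $(P'/M')[X_n]$ is zero or generated by a monic polynomial. So the maximal ideal of $P$ is either $M'P$ or $M'P+fP$ with $f\in P'[X_n]$ monic. In the first case keep $\mathbf{x}$. In the second append $f$, which as a monic polynomial is a non-zero-divisor on $(P'/\mathbf{x}P')[X_n]$, hence on $P/\mathbf{x}P$. The claim follows.

\smallskip
In particular $\dim\Pb\leq m$. Lemma~\ref{reduction}(2) for the $P$-module $O$, followed by (D), gives
\[
\pdim_PO=\pdim_{\Pb}\Ob=\dim\Pb-d\leq m-d.
\]
Let $K_\bullet$ be the Koszul complex of $(t,f_1,\ldots,f_m)$ over $O$. By (C), applied to $P$, its homology modules are $\Tor_i^P(P/(t,f_1,\ldots,f_m),O)$, and these vanish for $i>m-d$. Hence
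\[
0\to K_{m+1}\to K_m\to\cdots\to K_{m-d}
\]
is a minimal free resolution of the cokernel $W$ of its last map. As $K_{m+1}=O\neq0$, its length is $d+1$. Thus $\fdim_OW=d+1$ by (A).
\end{proof}

\subsection{Properties of torsion-free modules}\label{ss:modules}

It remains to prove Lemma~\ref{reduction}. Minimal resolutions are supplied by the following known fact, which includes the coherence of $O$.

\begin{lemma}\label{finite}
Let $O\in\bE(S)$. Every $O$-linear map $\varphi:O^r\to V$ into a torsion-free module has a finitely generated kernel.
\end{lemma}

\begin{proof}
Let $O$ be a localization of its subalgebra $S[a_1,\ldots,a_n]$. Grade the module $H:=S[X_0,\ldots,X_n]^r=\bigoplus_jH_j$ by total degree, and map it to $O^r$ by $X_0\mapsto1$ and $X_i\mapsto a_i$ for $i\geq1$. The kernels $L_j$ of the composite maps $H_j\to V$ form a graded submodule $L=\bigoplus_jL_j$ of $H$. Clearing denominators and homogenizing shows that each element of $O^r$ is a unit times the image of an element of some $H_j$. So the image of $L$ generates the kernel of $\varphi$, and it suffices to show that $L$ is finitely generated over $S[X_0,\ldots,X_n]$.

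The $S$-module $H_j/L_j$ is finitely generated and torsion-free, hence free. Thus $L_j$ is a direct summand of $H_j$. It follows that $L_j$ is finitely generated over $S$ and that $L/NL$ embeds into $H/NH$. By Hilbert's basis theorem, finitely many homogeneous elements of $L$ generate $L/NL$. By Nakayama's lemma over $S$, applied in each degree, they generate $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduction}]
(1) Since $O$ is flat over $S$, the complex $F_\bullet$ is also a flat resolution of $V$ over $S$. The homology modules of $F_\bullet/JF_\bullet$ are therefore $\Tor_i^S(V,S/J)$. They vanish for $i>0$ because $V$ is flat over $S$.

(2) A minimal system of generators gives a surjection $O^r\to V$ whose kernel lies in $MO^r$. This kernel is torsion-free, and it is finitely generated by Lemma~\ref{finite}. Repeating the step produces a minimal free resolution of $V$. By (1), its reduction modulo $J$ is a minimal free resolution of $V/JV$ with the same ranks. Now apply (A).
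\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Regular sequences}\label{s:sequences}

The ring $O_0$ also accounts for the regular sequences of \cite[Thm.~3]{Kn}: they come from its regular systems of parameters. In this section only, we quote one further standard result \cite[11.3.7]{EGA}, \cite[Tag 046Z]{St}.
\begin{itemize}
\item[(F)] Let $(S,N)\to(O,M)$ be a flat, essentially finitely presented, local homomorphism. If $x\in M$ is a non-zero-divisor on $O/NO$, then $x$ is a non-zero-divisor on $O$, and $O/xO$ is flat over $S$.
\end{itemize}
Every $O\in\bE(S)$ is essentially finitely presented, by Lemma~\ref{finite} applied to the surjection $P\to O$ used above.

\begin{theorem}\label{sequences}
Let $(O,M)\in\bE(S)$ be regular. Then $M/M^2$ has finite dimension over $O/M$. Let $t_1,\ldots,t_\ell\in M$ represent a basis.
\begin{enumerate}
\item If $N$ is principal, then $(t_1,\ldots,t_\ell)$ is a maximal regular sequence that generates $M$, and $\ell=\wdim O$.
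\item If $N$ is not principal, then $M$ is not finitely generated and $\ell+1=\wdim O$. For each $t\in N\setminus0$ the sequence $(t_1,\ldots,t_\ell,t)$ is a maximal regular sequence. If $\Rad(tS)=N$, the ideal it generates has radical $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $N_\infty O=N_\infty M\subseteq M^2$, so $M/M^2$ is the cotangent space of the noetherian regular ring $O_0$. Hence $\ell=\dim O_0$, and the $t_i$ map to a regular sequence generating the maximal ideal of $O_0$. Since $\dim O_0$ equals $\dim\Ob+1$ in case 1 and $\dim\Ob$ in case 2, the lengths are as stated. By (A) and (C), a regular sequence of length $\wdim O$ is maximal.

(1) As $N$ is principal and $\Ob$ is noetherian, $M$ is finitely generated. So it is generated by the $t_i$. Let $K_\bullet$ be their Koszul complex. Lift the identity of $M$ to a map from $K_\ell\to\cdots\to K_1$ to a minimal free resolution of $M$. Modulo $N_\infty$ both complexes are minimal free resolutions of the maximal ideal of $O_0$, by (C), Lemma~\ref{reduction} and (\ref{key}). The map is thus an isomorphism modulo $N_\infty$, hence an isomorphism. In particular $H_1(K_\bullet)=0$.

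Put $I_j:=(t_1,\ldots,t_j)$, and let $E_j$ be the first Koszul homology module of $(t_1,\ldots,t_j)$. It is finitely generated by Lemma~\ref{finite}. There are exact sequences
\[
E_{j-1}\xrightarrow{\;t_j\;}E_{j-1}\longrightarrow E_j\longrightarrow O/I_{j-1}\xrightarrow{\;t_j\;}O/I_{j-1}.
\]
Starting from $E_\ell=0$, Nakayama's lemma gives $E_j=0$ for all $j$. So each $t_j$ is a non-zero-divisor on $O/I_{j-1}$.

(2) Here $O_0=\Ob$. Repeated use of (F) shows that $(t_1,\ldots,t_\ell)$ is regular and that $O':=O/(t_1,\ldots,t_\ell)$ is flat over $S$. So $t$ is a non-zero-divisor on $O'$. The maximal ideal of $O'$ is $NO'$, which gives the assertion on the radical. This ideal is non-zero and idempotent, so by Nakayama's lemma neither it nor $M$ is finitely generated.
\end{proof}

\section{Schemes over Pr\"ufer domains}\label{s:schemes}

Regularity of a ring in $\bE(S)$ can be tested on a single noetherian ring:

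\begin{corollary}\label{criterion}
A ring $O\in\bE(S)$ is regular if and only if $O_0$ is regular. It is also regular whenever $\Ob$ is.
\end{corollary}

\begin{proof}
If $O$ is regular, then so is $O_0$, by Propositions~\ref{upper} and~\ref{fibre}. For the other two implications apply Lemma~\ref{reduction}(2) and (E) to the finitely generated ideals of $O$, with $J=N_\infty$ and $J=N$ respectively.
\end{proof}

In geometric terms we obtain \cite[Thm.~4]{Kn}:

\begin{corollary}
Let $\cX$ be a flat scheme of finite type over a Pr\"ufer domain $R$.
\begin{enumerate}
\item If all local rings of $\cX$ are regular, then each fibre $\cX\times_Rkp$ is Cohen--Macaulay, and it is regular when $pR_p$ is not finitely generated.
\item If $\cX\to\Spec R$ is closed and the fibres over the maximal ideals are regular, then all local rings of $\cX$ are regular.
\end{enumerate}
\end{corollary}

\begin{proof}
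(1) The local rings of the generic fibre are local rings of $\cX$. For $p\neq0$ use Proposition~\ref{fibre}, recalling that $\Ob=O_0$ if $N$ is not principal.

(2) Every point of $\cX$ specializes to a point over a maximal ideal of $R$. There the local ring has finite weak dimension, by Corollary~\ref{criterion} and Theorem~\ref{main}. Finite weak dimension passes to localizations, so Theorem~\ref{main} gives the assertion.
\end{proof}

\end{document}
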